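\documentclass[a4paper,12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\newenvironment{proof}{\par\noindent\underline{Proof}: }{\hfill$\square$\par\vskip10pt}
\begin{document}

\title{A short proof of dictatorship on non-conditional domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Alcalde-Unzu and Vorsatz have shown that a strategy-proof social choice rule is dictatorial or has exactly two outcomes whenever each agent may report any ranking that respects her own set of fixed binary comparisons. We give a short and self-contained proof. It rests on one observation: when an agent exchanges two consecutive alternatives, the option set of another agent can change only if it is contained in that pair. We use the observation twice, first to extend the rule to the universal domain and then to find the dictator. The Gibbard-Satterthwaite theorem is obtained along the way.

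\medskip
\noindent \textit{JEL-Numbers:} D70, D71.
\end{abstract}

\section{Introduction}

Suppose that a society selects one of finitely many alternatives on the basis of the rankings that its members report. The selection rule is \emph{strategy-proof} if no member can ever obtain an alternative she likes better by reporting a false ranking. When every ranking may be reported, Gibbard \cite{Gib} and Satterthwaite \cite{Sat} tell us that such a rule has a dictator unless it has exactly two outcomes.

One may hope to escape this conclusion when some comparisons are known in advance. Alcalde-Unzu and Vorsatz \cite{AUV} show that such knowledge does not help. They call a preference domain \emph{non-conditional} if it consists of all rankings that respect a given set of comparisons, and they prove that the impossibility survives on any product of these domains, even if the known comparisons differ from agent to agent. This theorem is the basis of their two-step description of strategy-proof rules on arbitrary strict domains. Its proof is an induction over the fixed comparisons that involves twelve lemmas and several layers of cases.

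The purpose of this paper is to give a much simpler proof. Call the set of outcomes that an agent can bring about, given the reports of the others, her \emph{option set}. We establish three facts: ($i$) if one agent exchanges two consecutive alternatives, then the option set of any other agent either stays the same or lies within that pair, both before and after the exchange; ($ii$) by ($i$), the rule remains strategy-proof if an agent is allowed to choose from her option set with any ranking whatsoever, so that it extends to the universal domain; and ($iii$) on the universal domain, again by ($i$), an option set with more than one element equals the whole range and never changes. Each fact takes a paragraph or two to prove.

The reason for ($i$) can be seen with three alternatives. Suppose that agent $i$ is known to prefer $x$ to $y$, so that her admissible rankings, listed from best to worst, are $xyz$, $xzy$, and $zxy$. Imagine that agent $j$, by moving $y$ from just below $x$ to just above $x$, turned the option set of $i$ from $\{x,z\}$ into $\{y,z\}$. If $i$ reports $xyz$, the outcome moves from $x$ to $y$, and if she reports $zxy$, it stays at $z$. Neither situation gives $j$ a reason to lie. However, $i$ may also report $xzy$, which starts like the first ranking and continues like the second. The outcome then moves from $x$ to $z$. Since the two rankings of $j$ compare $x$ and $z$ in the same way, with one of them she gains by reporting the other.

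We build on two classical tools: the option sets of Barber\`a \cite{Bar} and Barber\`a and Peleg \cite{BP}, and the analysis of manipulation through adjacent exchanges of Gibbard \cite{Gib77}. Our contribution consists of fact ($i$) for non-conditional domains and the extension argument in ($ii$). The closest recent work is Farace \cite{Far}, whose results cover the case in which all agents have the same domain. We compare the approaches in the concluding section.

Section 2 sets up the model and states the theorem. Section 3 notes that the proof also applies to some conditional domains, and Section 4 discusses related work. All proofs are in the Appendix.

\section{Impossibility result}

The set of agents $N$ and the set of alternatives $X$ are finite and nonempty. A \emph{ranking} $R_i$ is a linear order on $X$, with strict part $P_i$, and ${\cal R}$ is the set of all rankings. Agent $i$ has a nonempty \emph{preference domain} ${\cal R}_i \subseteq {\cal R}$, and ${\cal D} = \prod_{i \in N} {\cal R}_i$ is the set of profiles. As usual, $R_{-i}$ and $R_{-\{i,j\}}$ list the rankings of the remaining agents, and ${\cal D}_{-i} = \prod_{j \neq i} {\cal R}_j$.

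A \emph{rule} is a map $f : {\cal D} \to X$, and $r(f)$ is its range. It is \emph{strategy-proof} (SP) if $f(R) \, R_i \, f(R'_i, R_{-i})$ for all $i \in N$, $R \in {\cal D}$, and $R'_i \in {\cal R}_i$. Agent $i$ is a \emph{dictator} if, at every profile $R$, the outcome $f(R)$ is the best element of $r(f)$ according to $R_i$. A rule with a dictator is \emph{dictatorial}. The classical result reads as follows.

\begin{proposition}
\label{GS}
(Gibbard \cite{Gib} and Satterthwaite \cite{Sat}) Every SP rule $f$ on ${\cal R}^N$ with $|r(f)| \neq 2$ is dictatorial.
\end{proposition}

An ordered pair $(x,y)$ is \emph{fixed} in ${\cal R}_i$ if $x \, P_i \, y$ for all $R_i \in {\cal R}_i$. The preference domain ${\cal R}_i$ is \emph{non-conditional} if it contains every ranking that respects all of its fixed pairs, and it is \emph{conditional} otherwise. In other words, a non-conditional preference domain is the set of linear extensions of a partial order. The universal domain ${\cal R}$ is the case without fixed pairs. The next statement is Theorem 1 of \cite{AUV}.

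\begin{theorem}
\label{main}
(Alcalde-Unzu and Vorsatz \cite{AUV}) If each agent has a non-conditional preference domain, then every SP rule $f$ with $|r(f)| \neq 2$ is dictatorial.
\end{theorem}

The preference domains may differ across agents, and the rule need not be unanimous or onto. Our proof does not invoke Proposition \ref{GS} or any other earlier result. It works with two operations on rankings.

\begin{definition}
\label{operations}
Let $R_i$ and $R'_i$ be two rankings.
\begin{itemize}
\item $R'_i$ is the $(x,y)$-\emph{swap} of $R_i$ if $x$ is immediately above $y$ in $R_i$ and $R'_i$ arises by exchanging these two alternatives.
\item The \emph{splice} of $R_i$ and $R'_i$ at $x$ is the ranking that copies $R_i$ from the top down to and including $x$, and then lists the remaining alternatives in the order of $R'_i$.
\end{itemize}
\end{definition}

For instance, the splice of $xyz$ and $zxy$ at $x$ is the ranking $xzy$ used in the Introduction.

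\section{SP rules in some conditional domains}

Call a preference domain \emph{splice-closed} if it contains all splices of any two of its members.\footnote{In combinatorics, such sets of rankings appear as the basic words of antimatroids; see Korte, Lov\'asz and Schrader \cite{KLS}. We make no use of that theory.} Non-conditional preference domains have this property (Lemma \ref{domain}), and it turns out to be all that the proof needs.

\begin{theorem}
\label{general}
If each agent has a splice-closed preference domain, then every SP rule $f$ with $|r(f)| \neq 2$ is dictatorial.
\end{theorem}

The first example below shows that Theorem \ref{general} covers more domains than Theorem \ref{main}. The second shows what goes wrong when a splice is missing.

\begin{example}
\emph{Place the alternatives on a line. A ranking is single-dipped if each of its bottom segments is an interval. A bottom segment of the splice of $R_i$ and $R'_i$ is the intersection of a bottom segment of $R_i$ with one of $R'_i$, so the single-dipped domain is splice-closed. It is conditional: for $x < y < z$ it equals $\{xyz, xzy, zxy, zyx\}$, which has no fixed pair. If all agents are single-dipped on the same line, SP rules are known to have at most two outcomes (Barber\`a, Berga and Moreno \cite{BBM}). Theorem \ref{general} also applies if the agents use different lines, or if some of them have non-conditional domains instead.} \hfill $\square$
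\end{example}

\begin{example}
\emph{The single-peaked domain for $x < y < z$ contains $xyz$ and $zyx$, but not their splice at $x$, which is $xzy$. With two agents, the rule that selects the rightmost peak is SP (Moulin \cite{Mou}), has three outcomes, and has no dictator. Fact ($i$) fails for this rule: when one agent passes from $xyz$ to $yxz$, the option set of the other changes from $\{x,y,z\}$ to $\{y,z\}$.} \hfill $\square$
\end{example}

\section{Conclusion}

We have derived the impossibility on non-conditional domains from a single lemma on option sets. The original proof \cite{AUV} also uses option sets and growing domains. It releases one fixed pair at a time and, at each step, examines every form that the rule can take on the smaller domain. We instead construct a rule on the larger domain from the given one. This requires no knowledge of its form, which is why the case analysis disappears.

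Several other papers treat related domains. Aswal, Chatterji and Sen \cite{ACS} establish dictatorship on a broad class of common domains. Khare and Storcken \cite{KS} consider agent-specific partial orders, as we do, and characterize when they admit a unanimous, strategy-proof, and non-dictatorial rule. Farace \cite{Far} studies common domains in which any two rankings are joined by a shortest sequence of swaps, and determines exactly when the dictatorship theorem holds on them. That result includes the common-domain cases of Theorems \ref{main} and \ref{general}, and the same paper also treats random rules. Like our key lemma, its argument starts from the interaction between the reports of two agents. It then represents each rule as a constant vector plus a nonnegative combination of rules that depend on one agent or on one pair, and removes terms from this representation. The argument may well be adaptable to agent-specific domains, but it is not stated for them. Our proof handles them directly and needs no such representation.

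Finally, some of our ingredients are standard. Lemma \ref{standard}(a) is the usual option set principle \cite{BP}, which is also Lemma 1 of \cite{AUV}. Lemma \ref{standard}(b) is the deterministic form of a property identified by Gibbard \cite{Gib77}. The passage from swaps to arbitrary misreports in PART 1 of the proof is the familiar argument of \cite{Gib77}, Carroll \cite{Car}, and Sato \cite{Sato}. The plan of PART 2, which shows that an agent who can affect the outcome somewhere is a dictator, goes back to Barber\`a \cite{Bar}.

\section*{Appendix}

For a nonempty set $A \subseteq X$, let $\max(R_i, A)$ be the best element of $A$ according to $R_i$. Given a rule $f$, the \emph{option set} of agent $i$ at $R_{-i}$ is
\[
O_i(R_{-i}) = \{ f(R_i, R_{-i}) \mid R_i \in {\cal R}_i \}.
\]
We need three lemmas. The first two collect elementary facts about domains and about SP rules.

\begin{lemma}
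\label{domain}
Let ${\cal R}_i$ be non-conditional and let $R_i, R'_i \in {\cal R}_i$.
\begin{itemize}
\item[(a)] Every splice of $R_i$ and $R'_i$ belongs to ${\cal R}_i$.
\item[(b)] There is a sequence of swaps within ${\cal R}_i$ that leads from $R_i$ to $R'_i$ and in which an $(x,y)$-swap occurs only if $x \, P_i \, y$.
\end{itemize}
\end{lemma}

\begin{proof}
A ranking that keeps all comparisons on which $R_i$ and $R'_i$ agree respects the fixed pairs, so it belongs to ${\cal R}_i$. A splice keeps these comparisons, which proves (a).

For (b), start at $R_i$. As long as the current ranking is not $R'_i$, it has two consecutive alternatives that $R'_i$ orders the other way; swap them. Each step brings one pair into agreement with $R'_i$ and affects no other pair. Hence the process ends at $R'_i$, reverses each pair at most once, and keeps all comparisons on which $R_i$ and $R'_i$ agree.
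\end{proof}

\begin{lemma}
\label{standard}
Let $f$ be SP and let $R \in {\cal D}$.
\begin{itemize}
\item[(a)] $f(R) = \max(R_i, O_i(R_{-i}))$ for every agent $i$.
\item[(b)] If $R'_j \in {\cal R}_j$ is the $(x,y)$-swap of $R_j$, then replacing $R_j$ by $R'_j$ either leaves the outcome unchanged or moves it from $x$ to $y$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) restates SP. For (b), suppose that the outcome moves from $u$ to $v \neq u$. By SP, $u \, P_j \, v$ and $v \, P'_j \, u$. The only such pair is $(u,v) = (x,y)$.
\end{proof}

The third lemma is the heart of the proof.

\begin{lemma}
\label{key}
Let $f$ be SP and let ${\cal R}_i$ be non-conditional. Take $R_{-i} \in {\cal D}_{-i}$ and $j \neq i$, and let $R'_j \in {\cal R}_j$ be the $(x,y)$-swap of $R_j$. Put $O = O_i(R_{-i})$ and $O' = O_i(R'_j, R_{-\{i,j\}})$. If $O \neq O'$, then $(O,O')$ is one of
\[
(\{x\},\{y\}), \qquad (\{x,y\},\{y\}), \qquad (\{x\},\{x,y\}).
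\]
\end{lemma}

\begin{proof}
As $R_i$ runs through ${\cal R}_i$, the alternatives $\max(R_i,O)$ and $\max(R_i,O')$ run through $O$ and $O'$, by Lemma \ref{standard}(a). By Lemma \ref{standard}(b), every $R_i \in {\cal R}_i$ satisfies
\begin{equation}
\label{pair}
\max(R_i,O) = \max(R_i,O') \quad \mbox{or} \quad \big(\max(R_i,O), \max(R_i,O')\big) = (x,y).
\end{equation}
Since $O \neq O'$, the second possibility occurs for some $R_i \in {\cal R}_i$, which we now fix. The lemma is symmetric in $(R_j, x, O)$ and $(R'_j, y, O')$, so we may assume that $x \, P_i \, y$. Then $R_i$ ranks all of $O'$ strictly below $x$.

Take any $z \in O'$, and choose $R'_i \in {\cal R}_i$ with $\max(R'_i,O') = z$. Let $\hat{R}_i$ be the splice of $R_i$ and $R'_i$ at $x$, which belongs to ${\cal R}_i$ by Lemma \ref{domain}(a). Since $\hat{R}_i$ coincides with $R_i$ down to $x$, we have $\max(\hat{R}_i,O) = x$. Since $O'$ lies in the part that is ordered by $R'_i$, we have $\max(\hat{R}_i,O') = z \neq x$. Applying (\ref{pair}) to $\hat{R}_i$ gives $z = y$. Thus $O' = \{y\}$. It now follows from (\ref{pair}) that $O \subseteq \{x,y\}$, and we know that $x \in O$.
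\end{proof}

\subsection*{Proof of Theorem \ref{main}}

Let $f$ be SP. If $|r(f)| = 1$, every agent is a dictator, so assume that $|r(f)| \geq 3$.

\medskip
\textit{PART 1: The rule extends to an SP rule on ${\cal R}^N$ with the same range.}

Fix an agent $i$ and, using the option sets of $f$, define $g$ on ${\cal R} \times {\cal D}_{-i}$ by
\[
g(R) = \max(R_i, O_i(R_{-i})).
\]
By Lemma \ref{standard}(a), $g$ agrees with $f$ on ${\cal D}$. Its values are values of $f$, so $r(g) = r(f)$. Agent $i$ cannot gain by misreporting, because $g$ gives her the best element of a set that does not depend on her report.

Consider an agent $j \neq i$. An $(x,y)$-swap within ${\cal R}_j$ either leaves the option set of $i$ unchanged or changes it in one of the three ways listed in Lemma \ref{key}. In each case, and for every $R_i \in {\cal R}$, the outcome of $g$ stays the same or moves from $x$ to $y$. Now pass from a true ranking $R_j \in {\cal R}_j$ to any report $R'_j \in {\cal R}_j$ along the sequence of Lemma \ref{domain}(b). Whenever the outcome moves, it moves down in $R_j$. Hence $g(R) \, R_j \, g(R'_j, R_{-j})$, and $g$ is SP.

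Since ${\cal R}$ is itself non-conditional, we can repeat this construction for each agent in turn. We obtain an SP rule on ${\cal R}^N$ that extends $f$ and has the same range. A dictator of this rule is a dictator of $f$, so we assume from now on that ${\cal D} = {\cal R}^N$.

\medskip
\textit{PART 2: The extended rule has a dictator.}

As $f$ is not constant, the outcome changes somewhere when a single agent changes her report. So there are $i$ and $R_{-i}$ such that $O = O_i(R_{-i})$ has at least two elements.

Suppose that some $z \in r(f)$ is not in $O$. Starting from $R_{-i}$, let each agent $j \neq i$ raise $z$ to the top, one swap at a time, and call the result $\bar{R}_{-i}$. Every swapped pair includes $z$, so none of them contains $O$. By Lemma \ref{key}, the option set of $i$ never changes, and therefore $O_i(\bar{R}_{-i}) = O$. On the other hand, take a profile $R'$ with $f(R') = z$ and replace $R'_j$ by $\bar{R}_j$ for one agent $j \neq i$ after another. At each step, $z$ is in the option set of $j$ and at the top of her new ranking, so the outcome remains $z$ by Lemma \ref{standard}(a). Hence $z \in O_i(\bar{R}_{-i}) = O$, a contradiction.

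Consequently $O = r(f)$, which has at least three elements. By Lemma \ref{key}, no swap by another agent can change such an option set. Since every subprofile can be reached from $R_{-i}$ by swaps, the option set of $i$ is always $r(f)$. By Lemma \ref{standard}(a), agent $i$ is a dictator. \hfill $\square$

\subsection*{Proof of Theorem \ref{general}}

The preceding proof uses non-conditionality only through Lemma \ref{domain}, and ${\cal R}$ is splice-closed. It is therefore enough to derive Lemma \ref{domain}(b) for a splice-closed ${\cal R}_i$. For this, it suffices to show that any $Q \in {\cal R}_i$ other than $R'_i$ has an $(x,y)$-swap in ${\cal R}_i$ with $y \, P'_i \, x$, because iterating such swaps from $R_i$ leads to $R'_i$ and reverses each pair at most once.

Let $k$ be the first position at which $Q$ and $R'_i$ differ, and let $y$ occupy position $k$ in $R'_i$. In $Q$, alternative $y$ comes later, and the alternative $x$ immediately above it satisfies $y \, P'_i \, x$. The splice $Q' \in {\cal R}_i$ of $R'_i$ and $Q$ at $y$ is just $Q$ with $y$ raised to position $k$. If $x$ has position $k$ in $Q$, then $Q'$ is the $(x,y)$-swap of $Q$. Otherwise, this swap is the splice of $Q$ and $Q'$ at the alternative immediately above $x$ in $Q$. In both cases it belongs to ${\cal R}_i$. \hfill $\square$

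\end{document}
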